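\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\def\hb{\mathcal{B}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hi{\mathcal{I}}
\def\hp{\mathcal{P}}
\def\hr{\mathcal{R}}
\def\eps{\varepsilon}

\begin{document}

\title{\bf\Large Non-trivial $t$-intersecting families for direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the sets that have exactly $k_i$ elements in the $i$th of $p$ disjoint parts of sizes $n_1,\ldots,n_p$. Wang, Wu and Zhang found the largest non-trivial intersecting families of such sets when $n_i>2k_i$ for all $i$. We extend their theorem to $t$-intersecting families: the maximum size and all extremal families are determined when $n_i>(3t-1)k_i$. The factor $3t-1$ has the correct order of magnitude. For $t\geq 2$ and arbitrary $k_1,\ldots,k_p$, the best earlier result, due to Yao, Cao and Wang, required every $n_i$ to exceed a polynomial of degree four in $k_1+\cdots+k_p$. We also show that a $t$-star is a largest $t$-intersecting family when $n_i\geq (t+1)k_i$, and here the factor $t+1$ is best possible. Both proofs rest on a comparison of the direct product with a mixture of product measures.
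\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and write $\binom{[n]}{k}$ for the set of its $k$-subsets. A family of sets is {\it $t$-intersecting} if any two of its members, equal or not, share at least $t$ elements. A non-empty family is {\it trivial} if some $t$-set lies in all of its members, and {\it non-trivial} otherwise. The subject begins with the Erd\H{o}s--Ko--Rado theorem, whose exact range was found by Frankl and Wilson.

\begin{thm}[\cite{EKR,F78a,W}]
If $k\geq t$, $n\geq (t+1)(k-t+1)$ and $\hf\subset\binom{[n]}{k}$ is $t$-intersecting, then $|\hf|\leq\binom{n-t}{k-t}$.
\end{thm}

The largest non-trivial families were determined by Hilton and Milner \cite{HM} for $t=1$, by Frankl \cite{F78b} for large $n$, and by Ahlswede and Khachatrian \cite{AK96,AK97} in general.

We study these questions for direct products. Let $X$ be the disjoint union of {\it parts} $X_1,\ldots,X_p$, where $X_i$ is a copy of $[n_i]$. For $A\subset X$ put $A_i=A\cap X_i$, and abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. Given integers $1\leq k_i<n_i$, the {\it direct product} is
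\[
\Omega=\{F\subset X\colon |F_i|=k_i \mbox{ for all } i\in[p]\}.
\]
A set is {\it admissible} if it lies in a member of $\Omega$. The {\it $t$-star} of an admissible $t$-set $T$ is $\{F\in\Omega\colon T\subset F\}$.

\begin{thm}[\cite{F96}]
If $n_i\geq 2k_i$ for all $i$, then no $1$-intersecting subfamily of $\Omega$ is larger than the largest $1$-star.
\end{thm}

The known non-trivial extremal families all come from one construction. For disjoint $T,Y\subset X$ with $|T|=t$ and $|Y|\geq2$, let
\[
\hh(T,Y)=\{F\in\Omega\colon T\subset F,\ F\cap Y\neq\emptyset\}\cup\{F\in\Omega\colon Y\subset F,\ |F\cap T|=t-1\}.
\]
This family is $t$-intersecting. If $|Y|=2$, it consists of the sets having at least $t+1$ elements in $T\cup Y$. With $t_i=|T_i|$ and $m_i=|T_i|+|Y_i|$, we have
\begin{equation}\label{eq-size}
|\hh(T,Y)|=\prod_i\binom{n_i-t_i}{k_i-t_i}-\prod_i\binom{n_i-m_i}{k_i-t_i}
+\sum_j t_j\binom{n_j-m_j}{k_j-m_j+1}\prod_{i\neq j}\binom{n_i-m_i}{k_i-m_i}.
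\end{equation}

As in \cite{YCW}, call $(T,Y)$ {\it feasible} if $T+y$ is admissible for every $y\in Y$ and $(T-z)\cup Y$ is admissible for some $z\in T$. In that case all common elements of $\hh(T,Y)$ lie in $T-z$, so the family is non-trivial. A feasible pair is {\it saturated} if $Y$ cannot be enlarged, inside a part that it already meets, without losing feasibility. Explicitly, $m_i=k_i$ for every part meeting $Y$, except that if some parts meet both $T$ and $Y$, then exactly one of these has $m_i=k_i+1$. Let $\hp_t$ be the set of feasible pairs that are saturated or have $|Y|=2$.

For $t=1$, Kwan, Sudakov and Vieira \cite{KSV} found the maximum size of a non-trivial family when all parts are large in terms of $k_1,\ldots,k_p$. They asked whether it is enough for each $n_i$ to be large in terms of $k_i$ alone, and they asked for the extremal families. Wang, Wu and Zhang answered both questions. Each of the three kinds of families in their theorem has the form $\hh(T,Y)$, and we shall use the theorem as follows.

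\begin{thm}[\cite{WWZ}]\label{thm-wwz}
Let $t=1$ and $n_i>2k_i$ for all $i$. Then every largest non-trivial $1$-intersecting subfamily of $\Omega$ is of the form $\hh(T,Y)$.
\end{thm}

Less is known for $t\geq2$. Hou and Hu \cite{HH}, continuing work of Frankl and Nie, found the maximum size of a non-trivial family when all $k_i=1$ and all $n_i$ are equal. Yao, Lv and Wang \cite{YLW} showed that the largest $t$-intersecting families are $t$-stars when $n_i>2(t+1)pk_i^2$. The strongest general results that we know of are those of Yao, Cao and Wang, who prove (i) below also for unions of direct products.

\begin{thm}[\cite{YCW}]\label{thm-ycw}
Let $k=k_1+\cdots+k_p$.
\begin{itemize}
\item[{\rm(i)}] If $k\geq t$ and $n_i\geq 3ptk_i$ for all $i$, then every largest $t$-intersecting subfamily of $\Omega$ is a $t$-star.
\item[{\rm(ii)}] If $k\geq t+2$ and $n_i>k\big(1+\max\{3t^2(k-t+1)^2,\,2(t+1)(k-t+1)^3\}\big)$ for all $i$, then every largest non-trivial $t$-intersecting subfamily of $\Omega$ is $\hh(T,Y)$ for some $(T,Y)\in\hp_t$.
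\end{itemize}
\end{thm}

Both hypotheses grow with the number of parts. This leaves two problems. The first is the question of \cite{KSV} for general $t$, and the second is raised in \cite{YCW}.

\begin{problem}
Does the conclusion of Theorem \ref{thm-ycw} (ii) hold when each $n_i$ is large only in terms of $k_i$ and $t$?
\end{problem}

\begin{problem}
What is the sharp condition on the part sizes in Theorem \ref{thm-ycw} (i)?
\end{problem}

Our main theorem solves Problem 1 with a bound that is linear in both $k_i$ and $t$.

\begin{thm}\label{thm-main}
Let $t\geq1$ and $n_i>(3t-1)k_i$ for all $i$. If $\hf\subset\Omega$ is non-trivial and $t$-intersecting, then
\[
|\hf|\leq\max_{(T,Y)\in\hp_t}|\hh(T,Y)|.
\]
Equality holds exactly when $\hf=\hh(T,Y)$ for a pair attaining the maximum.
\end{thm}

For $t=1$ the hypothesis is $n_i>2k_i$ and the statement is that of \cite{WWZ}. We quote that case and prove the cases $t\geq2$.

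The factor $3t-1$ cannot be replaced by a number smaller than $(t+3)/2$. Indeed, let $p=1$, let $k_1$ be large, and let $\frac{t+5}{3}<\frac{n_1}{k_1-t+1}<\frac{t+3}{2}$. By \cite{AK97}, the largest $t$-intersecting families are then the copies of $\{F\colon |F\cap[t+4]|\geq t+2\}$, which are non-trivial and not of the form $\hh(T,Y)$. We do not determine the best factor for $t\geq2$.

Our second theorem gives the best factor in Problem 2 for a single direct product.

\begin{thm}\label{thm-ekr}
Let $2\leq t\leq k_1+\cdots+k_p$ and $n_i\geq(t+1)k_i$ for all $i$. If $\hf\subset\Omega$ is $t$-intersecting, then
\[
|\hf|\leq\max_{\substack{t_1+\cdots+t_p=t\\ 0\leq t_i\leq k_i}}\ \prod_{i=1}^p\binom{n_i-t_i}{k_i-t_i}.
\]
If $n_i>(t+1)k_i$ for all $i$, then only $t$-stars attain equality.
\end{thm}

Both conditions are sharp. Take $p\geq t+2$ parts with the same ratio $q=k_i/n_i$. A largest $t$-star has density $q^t$ in $\Omega$. If $|Y|=2$ and the elements of $T\cup Y$ lie in different parts, then $\hh(T,Y)$ has density $(t+2)q^{t+1}-(t+1)q^{t+2}$. This equals $q^t$ for $q=1/(t+1)$ and exceeds it for larger $q$.

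\medskip
{\bf Brief proof outline.}
A {\it cover} of $\hf$ is a $(t+1)$-set that shares at least $t$ elements with every member. A largest non-trivial family with a cover is identified by a short exchange argument, so the main task is to exclude families without a cover. With one part, this is done by shifting and then removing the last element used by a generating set. With several parts that argument fails, because we cannot shift from one part to another.

Instead we take the elements one at a time, and each is either made independent of the others or discarded, at random. Discarding an element lowers the size of a generator by at most one. At the end we have a product measure, for which all shifts are available. The resulting bound is too small for an extremal family.

\medskip
Section 2 collects the facts on shifting and generating sets. Section 3 contains the comparison with product measures. Section 4 finds the structure of the extremal families that cannot be shifted further, and Section 5 completes both proofs.

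\section{Shifting and generating sets}

Call $\hf\subset\Omega$ {\it extremal} if it is a non-trivial $t$-intersecting family of the largest size. Call it {\it maximal} if it is $t$-intersecting and lies in no larger $t$-intersecting subfamily of $\Omega$. Extremal families are maximal.

The {\it shift} $S_{a,b}$ of \cite{EKR} replaces each member $F$ with $b\in F$ and $a\notin F$ by $F-b+a$, unless that set is already a member. It preserves the number of members of each size, the $t$-intersecting property, and the property of being an up-set; see \cite{F87}. For subfamilies of $\Omega$ we only use shifts with $a<b$ in the same part, as in \cite{KSV}. A family is {\it shifted outside $Z$} if it is fixed by all such shifts with $a,b\notin Z$, and {\it shifted} if this holds for $Z=\emptyset$.

\begin{lem}\label{lem-triv}
If $\hf$ is non-trivial and $S_{a,b}(\hf)$ is trivial, then $\hf$ has a cover containing $a$ and $b$, and some member of $\hf$ misses $a$.
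\end{lem}
\begin{proof}
Let the $t$-set $T$ lie in all members of $S_{a,b}(\hf)$, and take $F\in\hf$ with $T\not\subset F$. Then $F$ is moved and $T\subset F-b+a$, so $a\in T\setminus F$ and $b\notin T$. The shift does not change the size of any intersection with $T+b$. Hence $T+b$ is a cover.
\end{proof}

We use the generating set method of Ahlswede and Khachatrian \cite{AK96,AK97} in the language of traces. Versions for direct products appear in \cite{AAK,WWZ,YCW}. Let $\hg\subset 2^L$ be $t$-intersecting, let $x\in L$, and put $L'=L-x$. Define
\[
\hg^0=\{A\in\hg\colon x\notin A\},\qquad \hb=\{A\subset L'\colon A+x\in\hg,\ A\notin\hg\},\qquad \hb^j=\{A\in\hb\colon j\notin A\}.
\]

\begin{lem}\label{lem-move}
If $\hi\subset\hb$ is $t$-intersecting, then so is $\hg^0\cup\hi$. If $j\in L'$ and $S_{j,x}(\hg)=\hg$, then $\hb^j$ is $t$-intersecting.
\end{lem}
\begin{proof}
For $A\in\hg^0$ and $B\in\hb$ we have $A\cap B=A\cap(B+x)$. For $A,B\in\hb^j$ we have $A+j\in\hg$ and $A\cap B=(A+j)\cap(B+x)$.
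\end{proof}

A set $L\subset X$ is a {\it support} of $\hf\subset\Omega$ if $\hg=\{F\cap L\colon F\in\hf\}$ is $t$-intersecting. Supersets of supports are supports. Suppose that $\hf$ is maximal and $L$ is a support. Then $\hf$ contains every member of $\Omega$ that includes a member of $\hg$.

Fix $x\in L_i$, and let $c(A)$ count the $F\in\Omega$ with $F\cap L'=A$. Note that $c(A)>0$ for $A\in\hb$. For a $t$-intersecting $\hi\subset\hb$, the family
\[
\hf_\hi=\{F\in\Omega\colon F\cap L'\in\hg^0\cup\hi\}
\]
is $t$-intersecting and contains every member of $\hf$ that misses $x$. The family $\hf$ itself consists of the sets with $F\cap L'\in\hg^0$, and the sets with $F\cap L'\in\hb$ and $x\in F$. Hence
\begin{equation}\label{eq-gain}
|\hf_\hi|-|\hf|=\sum_{A\in\hi}c(A)-\sum_{A\in\hb}\frac{k_i-|A_i|}{n_i-|L_i|+1}\,c(A).
\end{equation}

\begin{lem}\label{lem-supp}
Let $n_i\geq2k_i$ for all $i$. Let $\hf$ be maximal and shifted outside $Z$, where $Z$ is empty or a cover of $\hf$. Then $\hf$ has a support $L\supset Z$ such that, for every $i$,
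\begin{itemize}
\item[{\rm(i)}] $|L_i|\leq2k_i$, and $L_i\setminus Z$ is an initial segment of $X_i\setminus Z$;
\item[{\rm(ii)}] if $L_i\setminus Z\neq\emptyset$ and $x$ is its largest element, then $\hb\neq\emptyset$.
\end{itemize}
\end{lem}
\begin{proof}
Since $|Z_i|\leq k_i+1$, there is an $L\supset Z$ as in (i) with $|L_i|=2k_i$ for all $i$. Suppose that $F,G\in\hf$ satisfy $|F\cap G\cap L|<t$, and choose them with $|F\cap G|$ least. There is some $b\in(F_i\cap G_i)\setminus L$, so at least two elements of $L_i$ lie outside $F\cup G$. As $F$ misses at most one element of $Z$, one of these, say $a$, lies outside $Z$. The members $F-b+a$ and $G$ contradict our choice. Thus $L$ is a support.

Now take a smallest support containing $Z$ and satisfying (i). If (ii) failed, then $L-x$ would be a smaller one.
\end{proof}

From now on, $V$ denotes the set formed by the first $k_i$ elements of $X_i$, for all $i$.

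\begin{lem}\label{lem-V}
Let $n_i\geq3k_i$ for all $i$, and let $\hf$ be shifted. Suppose that $\hf$ is a largest $t$-intersecting family, or that it is extremal and has no cover. Then $V$ is a support of $\hf$.
\end{lem}
\begin{proof}
Take $L$ from Lemma \ref{lem-supp} with $Z=\emptyset$. Suppose that $|L_i|=m+1$ with $k_i\leq m\leq 2k_i-1$, and let $x=\max L_i$. A set $A\in\hb$ has $a=|A_i|<k_i$, and the proportion of $j\in L_i-x$ with $A\in\hb^j$ is
\[
\frac{m-a}{m}\geq\frac{k_i-a}{k_i}>\frac{k_i-a}{n_i-m}.
\]
By Lemma \ref{lem-move} we may average \eqref{eq-gain} over $\hi=\hb^j$. This gives an $\hi$ with $|\hf_\hi|>|\hf|$, which is impossible in the first case.

In the second case $\hf_\hi$ must be trivial, so some $t$-set $T$ lies in every member of $\hf$ that misses $x$. If $x\in F\in\hf$, then $F$ misses some $j\in L_i$, because $|L_i|>k_i$. Then $F-x+j\in\hf$, and so $T\subset F-x+j$. It follows that $x\notin T$ and that $T+x$ is a cover, a contradiction.
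\end{proof}

The next two lemmas concern the families $\hh(T,Y)$. The first compares neighbouring choices of $Y$, as is done for $t=1$ in \cite{KSV,WWZ}.

\begin{lem}\label{lem-sat}
Let $n_i>2k_i$ for all $i$. If $\hh(T,Y)$ is extremal, then it equals $\hh(T',Y')$ for some $(T',Y')\in\hp_t$.
\end{lem}
\begin{proof}
If $|Y|\geq3$ and $T+y$ is not admissible for some $y\in Y$, then $\hh(T,Y)\subset\hh(T,Y-y)$, and equality holds by maximality. So we may assume that $|Y|=2$ or that every $T+y$ is admissible.

Let $|Y|=2$ and $U=T\cup Y$. Any $z\in U$ for which $U-z$ is not admissible lies in all members. Hence $U-z$ is admissible for at least three $z$, and taking two of them as $Y'$ gives a feasible pair.

Let $|Y|\geq3$. Non-triviality shows that $(T,Y)$ is feasible. Suppose that $j=|Y_i|\geq1$ and that $Y_i$ can be enlarged without losing feasibility. Let $h(s)$ be the size of the family with $|Y_i|=s$ and everything else unchanged. The pairs with $s=j-1,j,j+1$ are all feasible. With $N=n_i-t_i$ and $K=k_i-t_i$, formula \eqref{eq-size} gives
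\[
h(s+1)-h(s)=c_1\binom{N-s-1}{K-1}-c_2\binom{N-s-1}{K-s}-c_3\binom{N-s-1}{K+1-s}.
\]
Here $c_1>0$ and $c_2,c_3\geq0$ do not depend on $s$, and $c_3=0$ if $t_i=0$. Passing from $s=j-1$ to $s=j$ multiplies the three binomial coefficients by
\[
\frac{N-K-j+1}{N-j},\qquad\frac{K-j+1}{N-j},\qquad\frac{K-j+2}{N-j}.
\]
As $N-K>k_i$, the first factor exceeds the second, and it exceeds the third if $t_i\geq1$. So $h(j)\geq h(j-1)$ implies $h(j+1)>h(j)$, contrary to extremality.
\end{proof}

The second lemma undoes a shift by a standard connectivity argument. For stars, a more general statement is proved in \cite{YCW}.

\begin{lem}\label{lem-unshift}
Let $\hf\subset\Omega$ be $t$-intersecting and $\hh=S_{a,b}(\hf)$. Suppose that $\hh$ is a $t$-star and all $n_i\geq3k_i$, or that $\hh=\hh(T,Y)$ for a feasible pair and all $n_i>4k_i$. Then $\hf$ is $\hh$ or the image of $\hh$ under the transposition of $a$ and $b$.
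\end{lem}
\begin{proof}
Let $\hr$ consist of the sets $R\subset X\setminus\{a,b\}$ with $R+a\in\hh$ and $R+b\notin\hh$. For each $R\in\hr$, the family $\hf$ contains exactly one of $R+a$ and $R+b$, and elsewhere it agrees with $\hh$. We must show that the choice is the same for all $R$. It is the same for $R$ and $R'$ whenever $|R\cap R'|<t$.

Put $U=T$ for the star of $T$, and $U=T\cup Y$ otherwise. The {\it types} are the sets $R\cap U$ with $R\in\hr$. Two types, possibly equal, are {\it adjacent} if they share fewer than $t$ elements. Suppose that $R_1,R_2\in\hr$ have type $A$, and that $A'$ is adjacent to $A$. Every $X_i$ has at least $k_i$ elements outside $U\cup R_1\cup R_2\cup\{a,b\}$. So some $R'\in\hr$ of type $A'$ meets both $R_1$ and $R_2$ exactly in $A\cap A'$. It is therefore enough to show that the graph of types is connected and has an edge or a loop.

The family $\hr$ is empty except in the following cases.
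\begin{itemize}
\item $\hh$ is a star, $a\in T$ and $b\notin T$. The only type is $T-a$, and it is adjacent to itself.
\item $|Y|=2$, $a\in U$ and $b\notin U$. The types are the sets $U-a-z$ with $z\in U-a$ and $U-z$ admissible. There are at least two, and any two are adjacent.
\item $|Y|\geq3$, $a\in Y$ and $b\notin U$. The types are $T$ and at least one set $U-a-z$ with $z\in T$. Each of the latter is adjacent to $T$.
\item $|Y|\geq3$, $a\in T$ and $b\notin T$. Let $Y'=Y\setminus\{b\}$. The sets $T-a+y$ with $y\in Y'$ are pairwise adjacent types, and there are at least two of them. Any other type is $(T-a)\cup Y''$ with $Y''\subsetneq Y'$, or $(T-a-z)\cup Y$ with $z\in T-a$. In both cases it is adjacent to some $T-a+y$.\qedhere
\end{itemize}
\end{proof}

\section{Comparison with product measures}

In this section $t\geq2$. A {\it weight} on $L$ is a function $w\colon 2^L\to[0,\infty)$, and we write $w(\hg)=\sum_{A\in\hg}w(A)$. For an integer $d$, let $\Phi_d(w)$ be the largest weight of a $t$-intersecting family $\hg\subset2^L$ whose members all have size at least $t+d$. Thus $\Phi_d=\Phi_0$ for $d\leq0$.

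Our basic step either makes one element independent of the others or discards it.

\begin{lem}\label{lem-step}
Let $x\in L$, $L'=L-x$ and $J\subset L'$. Let $w$ be a weight on $L$ that is invariant under exchanging $x$ with any $j\in J$, and let $w'$ be a weight on $L'$. Let $\rho,\delta\geq0$ and $\gamma=\delta|J|$, with $\rho+\gamma<1$. Suppose that for all $A\subset L'$,
\begin{equation}\label{eq-step}
w(A)+w(A+x)\leq w'(A),\qquad w(A+x)\leq\big(\rho+\delta|J\setminus A|\big)w'(A).
\end{equation}
Put $\pi=\rho/(1-\gamma)$, $w^*(A)=(1-\pi)w'(A)$ and $w^*(A+x)=\pi w'(A)$. Then
\[
\Phi_d(w)\leq(1-\gamma)\Phi_d(w^*)+\gamma\Phi_{d-1}(w').
\]
\end{lem}
\begin{proof}
Let $\hg$ be an up-set attaining $\Phi_d(w)$. By the invariance of $w$ we may assume that $S_{j,x}(\hg)=\hg$ for all $j\in J$. By \eqref{eq-step},
\[
w(\hg)\leq w'(\hg^0)+\rho w'(\hb)+\delta\sum_{j\in J}w'(\hb^j)
=(1-\gamma)w^*(\hg)+\delta\sum_{j\in J}w'(\hg^0\cup\hb^j).
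\]
Each $\hg^0\cup\hb^j$ is $t$-intersecting by Lemma \ref{lem-move}, and its members have size at least $t+d-1$.
\end{proof}

For $0\leq\sigma\leq1$, let $\xi$ be a random variable with values in $\{0,1,2\}$, independent of everything else, such that
\[
\Pr(\xi\geq1)=\sigma,\qquad\Pr(\xi=2)=\sigma^2/2.
\]
The case $d=0$ of the next lemma is a measure version of the Erd\H{o}s--Ko--Rado theorem, obtained by the usual Ahlswede--Khachatrian exchange; compare \cite{Fil}. The division of $\hb$ into $t+1$ classes is also used, inside a single part, in \cite{YCW}. What we need in addition is the bound for $d=1,2$.

\begin{lem}\label{lem-prod}
Let $|T|=t$ and $\frac1{t+1}\geq\theta\geq\pi_1\geq\cdots\geq\pi_m>0$. Let $\nu$ be the product measure on the subsets of $T\cup\{y_1,\ldots,y_m\}$ in which each element of $T$ has probability $\theta$ and $y_j$ has probability $\pi_j$. Let $\zeta$ count the $y_j$ in a $\nu$-random set. If $t\pi_j/(1-\pi_j)\leq\sigma\leq1$ for all $j\geq2$, then for every $d\leq2$,
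\[
\Phi_d(\nu)\leq\theta^t\Pr(\zeta+\xi\geq d).
\]
\end{lem}
\begin{proof}
We may assume $d\geq0$. We use induction on $m$, the case $m=0$ being clear. Order the ground set with $T$ first and then $y_1,\ldots,y_m$. Shifts towards earlier elements do not decrease the measure, so $\Phi_d(\nu)$ is attained by an up-set $\hg$ that is fixed by all of them. Let $x=y_m$.

\medskip
{\bf Case 1.} $d=0$, or every member of size $t+d$ that contains $x$ also contains $T$.

Let $\nu'$ and $\zeta'$ be defined without $x$, and let $\hb^*=\{A\in\hb\colon T\subset A\}$. The $t+1$ families $\hb^*$ and $\hb^z$, $z\in T$, are $t$-intersecting, and their union is $\hb$. Hence
\[
\nu(\hg)\leq\big(1-(t+1)\pi_m\big)\nu'(\hg^0)+\pi_m\sum_{z\in T}\nu'(\hg^0\cup\hb^z)+\pi_m\nu'(\hg^0\cup\hb^*).
\]
In this case the members of $\hg^0\cup\hb^z$ have size at least $t+d$, and those of $\hg^0\cup\hb^*$ have size at least $t+d-1$. By Lemma \ref{lem-move} and induction,
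\[
\theta^{-t}\nu(\hg)\leq(1-\pi_m)\Pr(\zeta'+\xi\geq d)+\pi_m\Pr(\zeta'+\xi\geq d-1)=\Pr(\zeta+\xi\geq d).
\]

{\bf Case 2.} $d\in\{1,2\}$, and some member of size $t+d$ contains $x$ but not all of $T$.

Then $m>d$. Put $Z=T\cup\{y_1,\ldots,y_d\}$ and $W=\{y_{d+1},\ldots,y_m\}$, and let $Z'$ consist of the last $d+1$ elements of $Z$. Shifting the given member shows that $Z-z+y\in\hg$ for all $z\in Z'$ and $y\in W$. We claim that
\begin{equation}\label{eq-struct}
|Z\setminus A|\leq d\ \mbox{ for every }A\in\hg,\mbox{ with equality only if }W\subset A.
\end{equation}
If $A$ contains some $z\in Z'$, this follows from $|A\cap(Z-z+y)|\geq t$ for all $y\in W$. If $A\cap Z'=\emptyset$, then $A$ contains some $y\in W$. The member $A-y+y_1$ then meets $Z'$ and violates \eqref{eq-struct}, which we have just excluded.

Write $q_j=1-\pi_j$, $r_j=\pi_j/q_j$ and $u=(1-\theta)/\theta$, so that $ur_j\leq1$. If $d=1$, then \eqref{eq-struct} gives
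\[
\theta^{-t}\nu(\hg)\leq\pi_1+\pi_2(q_1+tu\pi_1)\leq\pi_1+(t+1)q_1\pi_2=1-q_1q_2(1-tr_2)\leq\Pr(\zeta+\xi\geq1).
\]

Let $d=2$. Let $\theta^t\alpha_h$ be the probability that a random set misses at most $h$ elements of $Z$. Then
\begin{gather*}
\alpha_0=\pi_1\pi_2,\qquad\alpha_1=1-q_1q_2(1-tur_1r_2),\\
\alpha_2=1+q_1q_2\Big(tu(r_1+r_2+r_1r_2)+\tbinom t2u^2r_1r_2\Big).
\end{gather*}
Condition on the trace $C$ of the random set on $W$. The conditional probability of $\zeta+\xi\geq2$ is
\[
\psi_0=\alpha_0+q_1q_2\big((r_1+r_2)\sigma+\sigma^2/2\big),\qquad\psi_1=1-q_1q_2(1-\sigma),\qquad\mbox{or }1,
\]
according as $|C|=0$, $|C|=1$ or $|C|\geq2$. Note that $\alpha_0\leq\psi_0$ and $\alpha_1\leq\psi_1\leq1$.

By the size condition and \eqref{eq-struct}, the conditional measure of $\hg$, divided by $\theta^t$, is at most $\alpha_0$ if $C=\emptyset$, at most $\alpha_2$ if $C=W$ and $|W|\geq2$, and at most $\alpha_1$ otherwise. So the only possible excess comes from $C=W$ with $|W|\geq2$. This event is at most $r_2^2$ times as likely as $C=\emptyset$. Since $tr_2\leq\sigma\leq1\leq t/2$,
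\[
r_2^2(\alpha_2-1)\leq q_1q_2\Big(tr_2(r_1+r_2)+tr_2^3+\tbinom t2r_2^2\Big)\leq\psi_0-\alpha_0.
\]
Thus the saving at $C=\emptyset$ covers the excess.
\end{proof}

We return to $\Omega$, assuming that $n_i\geq(t+1)k_i$ for all $i$ and that $|V|>t$. If $x\in V$ is the $\ell$th element of $X_i$, put
\[
\rho_x=\frac{k_i-\ell+1}{n_i-\ell+1}\leq\frac1{t+1}.
\]
List $V$ as $x_1,x_2,\ldots$ with $\rho_{x_1}\geq\rho_{x_2}\geq\cdots$. As $\rho_x$ decreases strictly along each part, every initial segment of this list meets each part in an initial segment. The proportion of $\Omega$ containing an admissible set $A$ is the product of $\rho_x$ over the first $|A_i|$ elements of each $X_i$. Hence $T=\{x_1,\ldots,x_t\}$ has a largest $t$-star. Let $M$ be the size of this star, and let $t_i=|T_i|$.

Fix $\theta$ with $\rho_{x_{t+1}}\leq\theta\leq\rho_{x_t}$. If $x\in V\setminus T$ is the $\ell$th element of $X_i$, define
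\[
\delta_x=\begin{cases}(\theta-\rho_x)/(1-\theta),&\ell=t_i+1,\\ 1/(n_i-\ell+1),&\ell\geq t_i+2,\end{cases}
\]
and put
\[
\gamma_x=(\ell-1)\delta_x,\qquad\beta_x=\rho_x+\gamma_x,\qquad\pi_x=\frac{\rho_x}{1-\gamma_x}.
\]

\begin{lem}\label{lem-key}
Suppose that $\theta=\rho_{x_t}$, or that $n_i\geq(t+2)k_i$ for all $i$.
\begin{itemize}
\item[{\rm(i)}] For every $x\in V\setminus T$ we have $\beta_x\leq k_i/(n_i-\ell+1)<1$ and $\pi_x\leq\theta$.
\item[{\rm(ii)}] Let $0\leq\sigma\leq1$ satisfy $t\pi_x/(1-\pi_x)\leq\sigma$ for all but at most one $x\in V\setminus T$. Let $\zeta$ be the number of successes in independent trials with probabilities $\beta_x$, $x\in V\setminus T$. If $d\leq2$, $V$ is a support of $\hf$, and $|F\cap V|\geq t+d$ for all $F\in\hf$, then
\[
|\hf|\leq M\Pr(\zeta+\xi\geq d).
\]
\end{itemize}
\end{lem}
\begin{proof}
Put $u=(1-\theta)/\theta$, and in the part under discussion write $N=n_i-t_i$ and $K=k_i-t_i$. If $t_i\geq1$, then the last element of $T_i$ gives $\theta\leq(K+1)/(N+1)$, that is, $(N-K)/(K+1)\leq u$. Consequently
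\begin{equation}\label{eq-holes}
\binom N{K+h}\leq u^h\binom NK\qquad\mbox{for }0\leq h\leq t_i.
\end{equation}

(i) If $\ell=t_i+1\geq2$, then $1+\delta_x=(1-K/N)/(1-\theta)\leq1+1/N$. So $\gamma_x\leq(\ell-1)/(n_i-\ell+1)$ in all cases, which gives the bound on $\beta_x$.

If $\ell=t_i+1$, then $t_i\theta\leq1-\theta$ gives $\theta\gamma_x\leq\theta-\rho_x$, and so $\pi_x\leq\theta$. If $\ell\geq t_i+2$, then
\[
\pi_x=\frac{k_i-\ell+1}{n_i-2\ell+2}\leq\frac{K-1}{N-t_i-2}.
\]
This is at most $K/N\leq\theta$ whenever $N\geq(t_i+2)K$, which holds if $t_i<t$ or $n_i\geq(t+2)k_i$. In the remaining case $t_i=t$ and $\theta=(K+1)/(N+1)$. The last fraction in the display is then at most $\theta$ because $(t+3)\theta\leq2$.

(ii) For $t_i<\ell\leq k_i$ define
\[
w_{i,\ell}(a)=\binom{n_i-\ell}{k_i-a}\Big/\binom NK\quad(0\leq a\leq\ell),\qquad\mbox{and put}\qquad w_{i,t_i}(a)=u^{t_i-a}\quad(0\leq a\leq t_i).
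\]
Let $w(A)=\prod_iw_{i,k_i}(|A_i|)$ for $A\subset V$. At most $Mw(A)$ members of $\Omega$ have trace $A$ on $V$; here \eqref{eq-holes} is used for the parts with $t_i=k_i$. Thus $|\hf|\leq M\Phi_d(w)$.

Let $x\in V\setminus T$ be the $\ell$th element of $X_i$, let $0\leq a\leq\ell-1$, and put $h=\ell-1-a$. We claim that
\begin{equation}\label{eq-w}
w_{i,\ell}(a)+w_{i,\ell}(a+1)\leq w_{i,\ell-1}(a),\qquad w_{i,\ell}(a+1)\leq(\rho_x+h\delta_x)w_{i,\ell-1}(a).
\end{equation}
For $\ell\geq t_i+2$ both are identities. For $\ell=t_i+1$ the first is \eqref{eq-holes}. The second is then an equality if $h=0$, while for $h\geq1$,
\[
w_{i,\ell}(a+1)=\frac{N-K-h+1}{N}\cdot\frac{\binom N{K+h-1}}{\binom NK}\leq(1-\rho_x)u^{h-1}=(\rho_x+\delta_x)u^h.
\]
This proves \eqref{eq-w}.

Now apply Lemma \ref{lem-step} to the elements of $V\setminus T$ in turn, going downwards in each part. At every stage the weight is a product. It has a factor $w_{i,\ell}$ on the unprocessed segment $[\ell]$ of each part, and a Bernoulli factor with probability $\pi_y$ for each processed element $y$ that was kept. For the next element $x$, take $J$ to be the set of earlier elements of its part. The required invariance is clear, and \eqref{eq-w} gives \eqref{eq-step}.

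After the last step we obtain
\[
\Phi_d(w)\leq\mathbb E\big[\theta^{-t}\Phi_{d-|E|}(\nu_E)\big].
\]
Here the random set $E$ of discarded elements contains each $x\in V\setminus T$ independently with probability $\gamma_x$. The product measure $\nu_E$ on $V\setminus E$ has probability $\theta$ on $T$ and $\pi_x$ at every other $x$.

By Lemma \ref{lem-prod}, the expectation is at most $\Pr(|E|+\zeta_E+\xi\geq d)$, where $\zeta_E$ counts the elements outside $T$ in a $\nu_E$-random set. Each $x$ independently contributes $1$ to $|E|+\zeta_E$ with probability $\gamma_x+(1-\gamma_x)\pi_x=\beta_x$. So $|E|+\zeta_E$ has the same distribution as $\zeta$.
\end{proof}

\section{Structures of stable extremal families}

Throughout this section $t\geq2$ and $n_i>(3t-1)k_i$ for all $i$. In particular, $n_i>(t+3)k_i\geq5k_i$. Call an extremal family {\it stable} if every shift either fixes it or makes it trivial.

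\begin{lem}\label{lem-stable}
Every stable extremal family is of the form $\hh(T,Y)$.
\end{lem}

Let $\hf$ be stable and extremal. The first subsection shows that $\hf$ has a cover, and the second derives its structure.

\subsection{The case without a cover}

Suppose that $\hf$ has no cover. Then $\hf$ is shifted by Lemma \ref{lem-triv}, and $V$ is a support by Lemma \ref{lem-V}. A trace $F\cap V$ of size at most $t+1$ would lie in a cover. Hence all these traces have size at least $t+2$, and $|V|\geq t+2$.

We use the notation of Lemma \ref{lem-key} with $\theta=\rho_{x_{t+1}}$. Put
\[
\eta=\rho_{x_{t+2}},\qquad r=\frac{\eta}{1-\eta},\qquad\eps=\frac1{3t-2},\qquad\tau=\frac r{3\eps},\qquad\sigma=\frac{tr}{1-\eps+r}.
\]
Since $k_i/(n_i-k_i)<\eps$ for all $i$, we have $0<r<\eps\leq1/4$, $\tau<1/3$ and $\sigma<t\eps\leq1/2$. We shall find incompatible bounds on
\[
D=1-|\hf|/M.
\]

Let $x\in V\setminus T$ be the $\ell$th element of $X_i$, with $x\neq x_{t+1}$. Then $\rho_x\leq\eta$, so $s=(k_i-\ell+1)/(n_i-k_i)\leq r$. By Lemma \ref{lem-key} (i),
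\[
\frac{\pi_x}{1-\pi_x}=\frac{\rho_x}{1-\beta_x}\leq\frac{k_i-\ell+1}{n_i-k_i-\ell+1}=\frac{s}{1-\frac{k_i}{n_i-k_i}+s}\leq\frac\sigma t.
\]
So Lemma \ref{lem-key} (ii) applies with $d=2$. It gives
\begin{equation}\label{eq-D}
D\geq P\Big(1-\frac{\sigma^2}2+(1-\sigma)\lambda\Big),\quad\mbox{where }P=\prod_{x\in V\setminus T}(1-\beta_x),\quad\lambda=\sum_{x\in V\setminus T}\frac{\beta_x}{1-\beta_x}.
\end{equation}
Upper bounds on $D$ come from comparing $\hf$ with two non-trivial families.

\begin{claim}\label{cl-small}
$D\leq(1-3\tau^2)/(1+r)^2$.
\end{claim}
\begin{proof}
Let $Y=\{x_{t+1},x_{t+2}\}$ and $U=T\cup Y$. The pair $(T,Y)$ is feasible, and $M\theta\eta$ members of $\Omega$ contain $U$. For $z\in U_i$, the number with $F\cap U=U-z$ is
\[
M\theta\eta\,\frac{n_i-k_i}{k_i-|U_i|+1}\geq M\theta\eta\,\frac{1-\rho_z}{\rho_z}.
\]
Summing over $z$ gives $|\hh(T,Y)|/M\geq1-(1-\theta)(1-\eta)+t\theta\eta/\eps$. As $\theta\geq\eta$, we get
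\[
D\leq(1-\eta)^2-\frac{t\eta^2}{\eps}=\frac{1-tr^2/\eps}{(1+r)^2}.
\]
Finally, $tr^2/\eps=9t\eps\tau^2\geq3\tau^2$.
\end{proof}

\begin{claim}\label{cl-large}
$D\leq Pe^\tau$.
\end{claim}
\begin{proof}
Start with $Y=V\setminus T$. If some part has $0<t_i<k_i$, choose one such part and add its $(k_i+1)$th element to $Y$. The pair $(T,Y)$ is feasible. So $D$ is at most the proportion $Q$ of the star of $T$ that avoids $Y$. We have
\[
Q=\kappa\prod_i\prod_{\ell=t_i+1}^{k_i}\Big(1-\frac{k_i-t_i}{n_i-\ell+1}\Big),
\]
where $\kappa=1-(k_i-t_i)/(n_i-k_i)$ for the chosen part, and $\kappa=1$ if there is none.

We compare $Q$ with $P$ factor by factor. The factors belonging to $x_{t+1}$ agree, since $\gamma_{x_{t+1}}=0$. The other elements of $V_i\setminus T$ are the last $g_i$ elements of $V_i$, where $g_i\leq k_i-t_i$ and $g_i/(n_i-k_i)\leq r$. Put $b_i=n_i-2k_i$. Lemma \ref{lem-key} (i) gives
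\[
\frac QP\leq\kappa\prod_i\prod_{s=1}^{g_i}\frac{b_i+s+t_i}{b_i+s}=\kappa\prod_i\prod_{j=1}^{t_i}\frac{b_i+j+g_i}{b_i+j}.
\]
The last double product has $t$ factors. As $b_i\geq(1-\eps)(n_i-k_i)$, each of them is at most $1+r/(1-\eps)=1+\tau/(t-1)$. If no part was chosen, all of them equal $1$. Otherwise $\kappa=(b_i+t_i)/(b_i+k_i)$, and its product with the factor $j=t_i$ of the chosen part is at most $1$. Hence $Q/P\leq(1+\tau/(t-1))^{t-1}\leq e^\tau$.
\end{proof}

For $0\leq s<1$ define
\[
\varphi(s)=\frac{e^\tau-1-\tau+s\tau+s^2/2}{1-s}.
\]

\begin{claim}\label{cl-num}
$\varphi(\sigma)<2\ln(1+r)-\ln(1-3\tau^2)$.
\end{claim}
\begin{proof}
For $0\leq\tau\leq1/3$ we have $e^\tau-1-\tau\leq0.6\tau^2$. Also $(1-\tau)(3+4.5\tau^2)$ is decreasing, so it is at least $7/3$ in this range. Therefore
\[
\varphi(\tau)\leq\frac{2.1\tau^2}{1-\tau}\leq3\tau^2+4.5\tau^4\leq-\ln(1-3\tau^2).
\]
The first inequality also gives $\varphi(\tau)\leq1.05\tau$. From $tr=(1+2\eps)\tau$ and $\eps\leq1/4$ we get
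\[
0<\sigma-\tau=\frac{r(1-\tau)}{1-\eps(1-3\tau)}\leq\frac{4r(1-\tau)}{3(1+\tau)}.
\]
Using $\sigma\leq1/2$, we obtain
\[
\varphi(\sigma)-\varphi(\tau)=\frac{\sigma-\tau}{1-\sigma}\Big(\tau+\frac{\sigma+\tau}2+\varphi(\tau)\Big)
\leq\frac{4r}3\cdot\frac{(1-\tau)(0.5+5.1\tau)}{1+\tau}\leq\frac{5r}3.
\]
The last step is the inequality $5.1\tau^2-3.35\tau+0.75\geq0$, which holds because the discriminant is negative. Finally, $5r/3<2r-r^2\leq2\ln(1+r)$ for $0<r\leq1/4$.
\end{proof}

By \eqref{eq-D} and Claim \ref{cl-large}, we have $1-\sigma^2/2+(1-\sigma)\lambda\leq e^\tau$. Equivalently, $\lambda\leq\tau+\varphi(\sigma)$. The function
\[
f(y)=e^{-y}\big(1-\sigma^2/2+(1-\sigma)y\big)
\]
is decreasing for $y\geq0$, and $P\geq e^{-\lambda}$. So \eqref{eq-D} and Claim \ref{cl-num} give
\[
D\geq f(\lambda)\geq f(\tau+\varphi(\sigma))=e^{-\varphi(\sigma)}>\frac{1-3\tau^2}{(1+r)^2}.
\]
This contradicts Claim \ref{cl-small}. Thus $\hf$ has a cover.

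\subsection{The case with a cover}

A cover $Z$ is either admissible or has $|Z_i|=k_i+1$ for exactly one $i$. In the latter case every member misses an element of $Z_i$ and contains the rest of $Z$. Call $Z$ {\it bad} if $|Z_i|=2$ and $k_i=1$ for some $i$, and {\it good} otherwise. Our treatment of bad covers adapts an argument in \cite[Section 2]{KSV}.

\begin{claim}
The family $\hf$ has a good cover.
\end{claim}
\begin{proof}
Suppose that all covers are bad, and let $C$ be the intersection of all members. By non-triviality, $|C|=t-1$ and every cover has the form $C\cup\{a_i,b_i\}$, where $a_i,b_i\in X_i$ and $k_i=1$. Let $J$ be the set of indices $i$ that occur. For $i\in J$, every member contains exactly one of $a_i$ and $b_i$, and both are used.

By Lemma \ref{lem-triv} and stability, $\hf$ is fixed by all shifts in the parts outside $J$. So a member stays in $\hf$ when $F_i$ is replaced by $V_i$ for all $i\notin J$.

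Let $\he$ be the family of traces of $\hf$ on $\bigcup_{i\in J}X_i$. Suppose that two of these traces differ only in $X_i$. Then $R+a_i$ and $R+b_i$ lie in $\hf$ for some $R$. Every member misses $a_i$ or $b_i$, so it shares at least $t$ elements with $R$. By maximality $R+c\in\hf$ for a third element $c\in X_i$, which is impossible. It follows that $|J|\geq2$ and $|\he|\leq2^{|J|-1}$.

If $J=\{i,j\}$, we may name the elements so that $\he=\{\{a_i,a_j\},\{b_i,b_j\}\}$. Then $C\cup\{a_i,b_j\}$ is a good cover. If $J$ contains distinct $i,j,l$, put $U=C\cup\{a_i,a_j,a_l\}$. The family $\{F\in\Omega\colon|F\cap U|\geq t+1\}$ is non-trivial and $t$-intersecting. For at least $(n_i+n_j+n_l-2)2^{|J|-3}>2^{|J|-1}$ traces on the parts in $J$, it contains every $F\supset C$ with that trace. So it is larger than $\hf$. Both cases are contradictions.
\end{proof}

Fix a good cover $Z$.

\begin{claim}\label{cl-two}
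Let $\he\subset\Omega$ be $t$-intersecting with cover $Z$. If two elements of $Z$ are each missed by some member of $\he$, then $\he$ lies in a non-trivial $t$-intersecting subfamily of $\Omega$.
\end{claim}
\begin{proof}
We may assume that $\he$ is trivial. At most $t-1$ of its common elements lie in $Z$, so it has a common element $y\notin Z$. With $U=Z+y$ we have $\he\subset\{F\in\Omega\colon|F\cap U|\geq t+1\}$. The latter family is non-trivial provided that $U-z$ is admissible for three elements $z\in U$. The two missed elements are such. If $Z$ is admissible, then $y$ is a third. Otherwise the missed elements lie in a part with $|Z_i|\geq3$, and any other element of $Z_i$ will do.
\end{proof}

Since $\hf$ is non-trivial, it satisfies the hypothesis of Claim \ref{cl-two}. So does $S_{a,b}(\hf)$ for $a,b\notin Z$, as it has the same traces on $Z$. By extremality $S_{a,b}(\hf)$ is itself non-trivial, and by stability it equals $\hf$. Thus $\hf$ is shifted outside $Z$.

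Take the support $L$ from Lemma \ref{lem-supp}. We have $L\neq Z$, because two members that miss different elements of $Z$ share only $t-1$ elements of $Z$.

\begin{claim}\label{cl-z}
There is a $z\in Z$ such that every member of $\hf$ contains $Z-z$ or $L\setminus Z$.
\end{claim}
\begin{proof}
Fix $i$ with $L_i\setminus Z\neq\emptyset$, and let $x=\max(L_i\setminus Z)$. Every admissible subset of $L$ is the trace on $L$ of a member of $\Omega$, and every member of $\Omega$ containing $Z$ lies in $\hf$ by maximality. Hence no set in $\hb$ contains $Z$. So the $t+1$ families $\hb^z$, $z\in Z$, partition $\hb$. Each is $t$-intersecting, since its members contain $Z-z$.

The coefficients in the second sum of \eqref{eq-gain} are at most $k_i/(n_i-2k_i+1)<1/(t+1)$. Therefore some $\hi=\hb^z\neq\emptyset$ gives $|\hf_\hi|>|\hf|$. The family $\hf_\hi$ has cover $Z$ and a member missing $z$. By Claim \ref{cl-two} and extremality, all its members contain $Z-z$. So every member of $\hf$ that does not contain $Z-z$ contains $x$. As $\hf$ is shifted outside $Z$, such a member contains all of $L_i\setminus Z$.

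It remains to show that $z$ does not depend on $i$. The set $Z-z+x$ is admissible because $\hb^z\neq\emptyset$, and it shares at least $t$ elements with every member of $\hf$. By maximality, some $F\in\hf$ has $F\cap L=Z-z+x$. Let $x'$ and $z'$ be the elements obtained from another part. Since $x'\notin F$, we have $Z-z'\subset F$, and so $z'=z$.
\end{proof}

Take $z$ from Claim \ref{cl-z}, and now put $T=Z-z$ and $Y=L\setminus T$, so that $|Y|\geq2$. A member not containing $T$ contains $Y$ and $t-1$ elements of $T$, and such a member exists by non-triviality. As $L$ is a support, every member containing $T$ must then meet $Y$. Hence $\hf\subset\hh(T,Y)$, and equality holds by maximality. This proves Lemma \ref{lem-stable}.

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-ekr}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Every pair in $\hp_t$ gives a non-trivial $t$-intersecting family. So it is enough to show that every extremal family $\hf$ comes from such a pair. For $t=1$ this follows from Theorem \ref{thm-wwz} and Lemma \ref{lem-sat}.

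Let $t\geq2$. For as long as possible, apply a shift that changes the family and keeps it non-trivial. Each such shift lowers the sum of all elements of all members, so we reach a stable extremal family. By Lemmas \ref{lem-stable} and \ref{lem-sat}, it is $\hh(T,Y)$ for some $(T,Y)\in\hp_t$. Now undo the shifts one at a time using Lemma \ref{lem-unshift}. Transpositions within a part preserve $\hp_t$, so $\hf$ also comes from a pair in $\hp_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ekr}]
If $|V|=t$, then a $t$-intersecting family has at most one member. So let $|V|>t$. Take a largest $t$-intersecting family $\hf$, and apply shifts until it becomes a shifted family $\hf'$. By Lemma \ref{lem-V}, $V$ is a support of $\hf'$. Lemma \ref{lem-key} with $\theta=\rho_{x_t}$, $\sigma=t\theta/(1-\theta)\leq1$ and $d=0$ gives $|\hf|=|\hf'|\leq M$, which is the required bound.

Suppose that $n_i>(t+1)k_i$ for all $i$. Then $\sigma<1$, and so $\Pr(\zeta+\xi\geq1)<1$. Since $|\hf'|=M$, Lemma \ref{lem-key} with $d=1$ shows that some member of $\hf'$ has exactly $t$ elements in $V$. As $V$ is a support, these elements lie in every member, and $\hf'$ is a $t$-star. By Lemma \ref{lem-unshift}, so is $\hf$.
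\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AAK} R. Ahlswede, H. Aydinian, L.H. Khachatrian, The intersection theorem for direct products, European J. Combin. 19 (1998), 649--661.
\bibitem{AK96} R. Ahlswede, L.H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, J. Combin. Theory Ser. A 76 (1996), 121--138.
\bibitem{AK97} R. Ahlswede, L.H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.
\bibitem{EKR} P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961), 313--320.
\bibitem{Fil} Y. Filmus, The weighted complete intersection theorem, J. Combin. Theory Ser. A 151 (2017), 84--101.
\bibitem{F78a} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, Colloq. Math. Soc. J\'anos Bolyai 18 (1978), 365--375.
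\bibitem{F78b} P. Frankl, On intersecting families of finite sets, J. Combin. Theory Ser. A 24 (1978), 146--161.
\bibitem{F87} P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, 81--110.
\bibitem{F96} P. Frankl, An Erd\H{o}s--Ko--Rado theorem for direct products, European J. Combin. 17 (1996), 727--730.
\bibitem{HM} A.J.W. Hilton, E.C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 18 (1967), 369--384.
\bibitem{HH} J. Hou, C. Hu, Non-trivial intersection problems for multi-partite hypergraphs, arXiv:2606.06208.
\bibitem{KSV} M. Kwan, B. Sudakov, P. Vieira, Non-trivially intersecting multi-part families, J. Combin. Theory Ser. A 156 (2018), 44--60.
\bibitem{WWZ} J. Wang, B. Wu, H. Zhang, Non-trivial intersecting families for direct products, arXiv:2610.29044.
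\bibitem{W} R.M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, Combinatorica 4 (1984), 247--257.
\bibitem{YCW} T. Yao, M. Cao, K. Wang, On Erd\H{o}s--Ko--Rado and Hilton--Milner theorems for direct products, arXiv:2608.02272.
\bibitem{YLW} T. Yao, B. Lv, K. Wang, Extremal $t$-intersecting families for direct products, arXiv:2003.13877.
\end{thebibliography}

\end{document}
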